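\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Edir}{E^{\mathrm{dir}}}
\newcommand{\rhonew}{\rho^{\mathrm{new}}_B}
\newcommand{\etafund}{\eta_{\mathrm{fund}}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title[A Determinantal Proof of the Relativized Alon Conjecture]
{A Determinantal Proof of the Relativized Alon Conjecture
for Regular Base Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 05C80, 60B20}
\keywords{random cover, new eigenvalues, relativized Alon conjecture,
Ihara zeta function}

\begin{document}

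\begin{abstract}
Friedman and Kohler proved that a random degree $n$ cover of a $d$-regular
graph $B$, $d\ge3$, has a new eigenvalue of absolute value at least
$2\sqrt{d-1}+\epsilon$ with probability $O(1/n)$. We give a short,
self-contained proof that uses neither asymptotic expansions in $1/n$ nor
polynomial approximation. The main step is a polynomial bound on the second
moment of the reciprocal Ihara zeta function on its critical circle. By
Jensen's inequality, this bound forces an outlying eigenvalue to produce a
surplus of very short closed walks, which is easy to rule out.

The proof also shows that for small $\epsilon$ the probability has exact order
$n^{-\etafund(B)}$, for every regular $B$. Friedman and Kohler obtained this
when $B$ is Ramanujan.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The purpose of this article is to give an elementary proof of the relativized
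Alon conjecture for regular base graphs, a theorem of Friedman and
Kohler~\cite{FK}.

Alon~\cite{Alon} conjectured, and Friedman~\cite{F08} proved, that the second
eigenvalue of a large random $d$-regular graph is at most
$2\sqrt{d-1}+\epsilon$ with high probability. In the relative version
\cite{F03} one fixes a base graph $B$, takes a random cover $G$ of large degree,
and asks for the same bound on the eigenvalues that $G$ does not inherit
from~$B$.

Our proof estimates one determinant and one trace. The trace counts closed walks
of length about $\sqrt{\log n}$, which is short enough for crude counting.
Ordinarily such a trace says nothing about a single eigenvalue, whose
contribution may be cancelled by the other eigenvalues. The determinant shows
that this cancellation cannot occur.

Section~\ref{se:terms} fixes terminology and outlines the proof, which is carried
out in Section~\ref{se:proof}. Section~\ref{se:further} adds a matching lower
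bound and is not needed for the main theorem.

\subsection{The Main Results}

Throughout, $B$ is a finite $d$-regular graph with $d\ge3$, and
\[
q=d-1 .
\]
Multiple edges, whole-loops and half-loops are allowed. We write $\cC_n(B)$ for
the Broder--Shamir model of a random cover of degree $n$, and $\rhonew(A_G)$ for
the largest absolute value of a new adjacency eigenvalue of a cover $G$.
Definitions are in Subsection~\ref{sb:terms}.

\begin{theorem}[Friedman--Kohler]\label{th:main}
For every $\epsilon>0$ there is a constant $C=C(B,\epsilon)$ such that
\[
\Prob_{G\in\cC_n(B)}\bigl[\rhonew(A_G)\ge 2\sqrt q+\epsilon\bigr]\le C/n .
\]
\end{theorem}

The same argument finds the true exponent, which is the \emph{fundamental order}
$\etafund(B)\ge1$ of Definition~\ref{de:tangle}. When $B$ has half-loops the
model depends on the parity of $n$, and in the next theorem we fix that parity.

\begin{theorem}\label{th:sharp}
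Let $\eta=\etafund(B)$.
\begin{enumerate}
\item For every $\epsilon>0$, the probability that
$\rhonew(A_G)\ge2\sqrt q+\epsilon$ is $O(n^{-\eta})$.
\item There are $\epsilon_0,c>0$ such that, for all large $n$, the probability
that $\rhonew(A_G)\ge2\sqrt q+\epsilon_0$ is at least $cn^{-\eta}$.
\item A finite algorithm computes $\eta$ from $B$.
\end{enumerate}
\end{theorem}

For Ramanujan $B$ this is the second main theorem of~\cite{FK}. For other regular
$B$, part (1) would follow from a conjecture made in~\cite{FK6}, and we know of
no earlier proof. We do not revisit lower bounds for $\eta$ in terms of $d$, for
which see~\cite{FK1,FK6}.

\subsection{Historical Context}

\subsubsection*{Earlier proofs}
The trace method for these models begins with Broder and Shamir~\cite{BS}. It was
extended to covers by Friedman~\cite{F03}, and Puder~\cite{Puder} brought it
close to the conjectured bound. The proofs in \cite{F08,FK} expand modified
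traces to all orders in $1/n$. Bordenave~\cite{Bor} gave a shorter argument using
high moments of centered path matrices, and Bordenave and Collins~\cite{BC}
treated all base graphs. Much finer results on random regular graphs come from
local laws~\cite{HY}.

The simplest earlier proof that we know is the polynomial method of Chen,
Garza-Vargas, Tropp and van Handel~\cite{CGTV}. It expresses expected traces as
rational functions of $1/n$ and bounds their derivatives by the Markov brothers'
inequalities. It then passes to smooth test functions by Chebyshev expansion,
and locates the support of the Schwartz distribution that appears at order $1/n$.
To get sharp exponents, for a bouquet of whole-loops, it also uses the
higher-order results of~\cite{Puder}.

The present proof needs none of these steps. Its tools are the Cauchy--Schwarz,
Jensen and Markov inequalities, determinant identities, and counting. It treats
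half-loops along with all other edges, and gives the sharp exponent in the same
pass as the bound $O(1/n)$. On the other hand, the polynomial method applies far
beyond regular graphs and gives a good dependence on $\epsilon$, and ours does
not.

\subsubsection*{Sources of our ideas}
Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada~\cite{BCG} bounded the spectral
radius of a matrix with independent entries by combining a second moment of
$\det(I-zM)$ with traces of small powers. Coste, Lambert and Zhu~\cite{CLZ} did
this for sums of random permutation matrices, that is, for \emph{directed}
regular graphs. These works are the closest in method to ours, and the
cancellation by a transposition in Lemma~\ref{le:fourth} is used in~\cite{CLZ}.
What we add is a second moment bound for undirected covers, where each
permutation appears together with its inverse, and a use of Jensen's inequality
for which a polynomial bound is enough.

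First moments of characteristic polynomials are the basis of~\cite{MSS,HPS}.
Expanding the fourth power of a random determinant in arrays goes back
to~\cite{NRR}, and the constant $\theta$ below is the one in~\cite{SV}. Tangles
are due to Friedman~\cite{F08}. Lemmas~\ref{le:subgraphs} and~\ref{le:order} and
the results of Section~\ref{se:further} adapt ideas from \cite{F08,FK}; we prove
what we need of them.

\section{Terminology and Overview of the Proof}\label{se:terms}

\subsection{Terminology}\label{sb:terms}

A \emph{graph} has a vertex set $V$, a set $\Edir$ of directed edges, a tail map
$t\colon\Edir\to V$, and an involution $\iota$ of $\Edir$. The head of $e$ is
$t\iota e$. The set $E$ of \emph{edges} consists of the orbits of $\iota$, and a
one-element orbit is a \emph{half-loop}. The degree of $v$ is $|t^{-1}(v)|$. The
\emph{order} of a graph is $\ord=|E|-|V|$, so that
\begin{equation}\label{eq:order}
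\sum_{v\in V}(\deg v-2)=2\ord-\#\{\text{half-loops}\}.
\end{equation}
A graph is \emph{pruned} if all its degrees are at least two. By
\eqref{eq:order}, a connected pruned graph is either a cycle or has positive
order.

The \emph{Hashimoto matrix} $H$ is indexed by $\Edir$. Its $(e,e')$ entry is $1$
if the tail of $e'$ is the head of $e$ and $e'\ne\iota e$, and is $0$ otherwise.
A \emph{walk of $j$ steps} is a sequence $e_0,\dots,e_j$ of directed edges with
$H_{e_{i-1},e_i}=1$ for all $i$; thus our walks never backtrack. It is
\emph{closed} if $e_j=e_0$, and $\Tr H^j$ counts the closed walks of $j$ steps.
For $j\ge1$, the graph traced out by such a closed walk is connected and pruned.

Write $[n]=\{1,\dots,n\}$. A graph $G\in\cC_n(B)$ has vertices $V_B\times[n]$ and
directed edges $\Edir_B\times[n]$, with
\[
t(a,i)=(ta,i),\qquad \iota(a,i)=(\iota a,\sigma_a(i)).
\]
The permutations $\sigma_a$ of $[n]$ satisfy $\sigma_{\iota a}=\sigma_a^{-1}$ and
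are otherwise independent. If $a$ is not a half-loop, $\sigma_a$ is uniform. If
$a$ is a half-loop, $\sigma_a$ is a uniform involution with no fixed point ($n$
even) or one fixed point ($n$ odd). In the last case we regard $\sigma_a$ as a
uniform perfect matching of $[n]$ together with one dummy point. Revealing edges
one at a time shows that $s<n/2$ prescribed edges are all present with
probability either $0$ or
\begin{equation}\label{eq:edges}
\text{between}\quad n^{-s}\quad\text{and}\quad(n-2s)^{-s}.
\end{equation}

The adjacency matrix $A_G$ preserves the functions constant on each fibre
$\{v\}\times[n]$, where it acts as $A_B$. Its eigenvalues on the orthogonal
complement are called \emph{new}.

\begin{definition}\label{de:tangle}
A \emph{tangle} is a connected graph $\psi$ whose Hashimoto matrix has spectral
radius $\rho(H_\psi)>\sqrt q$ (a \emph{strict tangle} in \cite{FK}). The
\emph{fundamental order} $\etafund(B)$ is the least order of a tangle that is a
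subgraph of some $G\in\cC_n(B)$, for some $n$ of the parity under consideration.
\end{definition}

Each component of $G$ is a tangle, so the minimum exists. A connected graph of
order at most $0$ is a tree with at most one extra edge, and has $\rho(H)\le1$.
Hence $\etafund(B)\ge1$.

We use $C$ and $O(\cdot)$ for constants that may depend on $B$ and on the fixed
parameters $\epsilon,\gamma,r$, and we assume that $n$ is large.

\subsection{The Ihara--Bass Formula}

Let $G$ be $d$-regular. Let $P$ be the permutation matrix of $\iota$, and let $U$
be the $\Edir\times V$ matrix with a $1$ in each position $(e,te)$. Then
\[
U^TU=dI,\qquad A_G=U^TPU,\qquad H_G=P(UU^T-I).
\]
For $|z|<1$ we have $(I+zP)^{-1}P=(P-zI)/(1-z^2)$. Sylvester's identity
$\det(I-YZ)=\det(I-ZY)$ therefore gives the formula of Ihara and Bass
\cite{Bass}:
\[
\det(I-zH_G)=\det(I+zP)\,(1-z^2)^{-|V|}\det(I-zA_G+qz^2I).
\]
We need only the following consequence. Call an eigenvalue $\nu$ of
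$H_G/\sqrt q$ an \emph{outlier} if $|\nu|>1$. Then \emph{all outliers are real,
and
\begin{equation}\label{eq:outliers}
\nu\longmapsto\sqrt q\,(\nu+1/\nu)
\end{equation}
matches them, with multiplicity, with the eigenvalues of $A_G$ outside
$[-2\sqrt q,2\sqrt q]$.}

\subsection{Overview of the Proof}

The proof consists of three statements. The first is the main one.

\begin{theorem}\label{th:det}
If $|z|=q^{-1/2}$, then $\EE_{G\in\cC_n(B)}|\det(I-zH_G)|^2\le n^C$, with $C$
independent of $z$.
\end{theorem}

To state the other two, put
\[
J(G)=\int_0^{2\pi}\bigl|\det\bigl(I-e^{i\varphi}H_G/\sqrt q\,\bigr)\bigr|^2
\frac{d\varphi}{2\pi},
\qquad
\Delta_k(G)=\frac{\Tr H_G^k-\Tr H_B^k}{q^{k/2}} .
\]
A priori, the non-outliers could contribute a negative amount of order $n$ to
$\Delta_k(G)$. The second statement, which is deterministic, replaces $n$ by
$k\log(2J(G))$.

\begin{lemma}\label{le:jensen}
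Let $G$ cover $B$, with $\rhonew(A_G)\ge\sqrt q\,(\nu_0+1/\nu_0)$ for some
$\nu_0>1$. Then for every even $k\ge2$,
\[
\Delta_k(G)\ge\nu_0^k-k\log\bigl(2J(G)\bigr)-|\Edir_B|-1 .
\]
\end{lemma}

The third bounds $\Delta_k(G)$ from above. Any even $k$ with
$\log\log n\ll k\ll\log n/\log\log n$ would serve.

\begin{theorem}\label{th:walks}
Fix $\gamma>1$ and an integer $r\ge1$, and let $k=2\lceil\sqrt{\log n}\,\rceil$.
There are constants $L,C$ such that, with probability $1-O(n^{-r})$, either $G$
contains a tangle with at most $L$ edges, or $\Delta_k(G)\le Ck\gamma^k$.
\end{theorem}

Since $\log J(G)=O(\log n)$ with overwhelming probability, these two bounds on
$\Delta_k(G)$ are incompatible when $\gamma<\nu_0$.

\section{The Proof for Regular Base Graphs}\label{se:proof}

The first two subsections prove Theorem~\ref{th:det}. The next two prove
Lemma~\ref{le:jensen} and Theorem~\ref{th:walks}, and the last one combines them.

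\subsection{A Sum of Permutation Matrices}

Here we bound the fourth moment of the determinant of a sum of $d$ random
permutation matrices. Set
\[
\theta=q^{\,d-1}/d^{\,d-2}.
\]
By a \emph{partition} we mean a $d$-tuple $(T_1,\dots,T_d)$ of disjoint, possibly
empty sets with union $[4]$. It is \emph{even} if every $|T_a|$ is even. For
vectors $y_1,\dots,y_d\in\mathbb R^{16}$ indexed by the subsets of $[4]$, define
the symmetric multilinear form
\[
F(y_1,\dots,y_d)=\sum_{(T_1,\dots,T_d)\text{ even}}\ \prod_{a=1}^d y_a(T_a).
\]

\begin{lemma}\label{le:form}
If $y_1,\dots,y_d$ are nonnegative unit vectors, then
$F(y_1,\dots,y_d)\le\theta$.
\end{lemma}

\begin{proof}
The maximum, $F_*$, is attained with all $y_a$ equal. This is a case of a theorem
of Banach~\cite{Banach}, and here is the argument. As $F$ has nonnegative
coefficients, $|F|\le F_*$ on all unit vectors. Take a nonnegative maximizer with
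the largest sum of coordinates. If, say, $y_1\ne y_2$, write
$y_1=\alpha u+\beta v$ and $y_2=\alpha u-\beta v$ with unit vectors $u\ge0$ and
$v$, where $\alpha,\beta>0$ and $\alpha^2+\beta^2=1$. Then
\[
F_*=\alpha^2F(u,u,y_3,\dots)-\beta^2F(v,v,y_3,\dots).
\]
So $(u,u,y_3,\dots)$ is also a maximizer, and its sum of coordinates is larger,
a contradiction.

Now let all $y_a=y$, and put $x=y(\emptyset)$, $w=y([4])$ and
$b^2=\sum_{|T|=2}y(T)^2$. An even partition has one part of size four or two
parts of size two. Using $2wx\le qw^2+x^2/q$ and $w^2+b^2\le1-x^2$, we get
\[
F\le d\,w\,x^{d-1}+\frac{dq}2\,b^2x^{d-2}
\le\frac{dq}{2}\,x^{d-2}\Bigl(1-\frac{d(d-2)}{q^2}\,x^2\Bigr).
\]
On $x\ge0$ the right side is largest at $x=q/d$, where it equals $\theta$.
\end{proof}

\begin{lemma}\label{le:fourth}
Let $X=\pi_1+\dots+\pi_d$ be a sum of independent uniform $n\times n$ permutation
matrices. Then $\EE(\det X)^4\le n^C\theta^{2n}$.
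\end{lemma}

\begin{proof}
Expand four copies of $\det X$ by linearity in each row. A term is described by
an $n\times d$ array $S$, where $S_{ia}\subseteq[4]$ is the set of copies that
take their $i$-th row from $\pi_a$. Call an array \emph{valid} if each of its
rows is a partition. Then
\[
(\det X)^4=\sum_{S\text{ valid}}D_S,\qquad D_S=\prod_{j=1}^4\det X_j,
\]
where the $i$-th row of $X_j$ is that of the $\pi_a$ with $j\in S_{ia}$. Note
that $D_S\in\{0,\pm1\}$.

\emph{Odd sets cancel.} Suppose that $S_{ia}=S_{i'a}=T$ with $i\ne i'$ and $|T|$
odd. Exchanging rows $i$ and $i'$ of $\pi_a$ exchanges two rows of $X_j$ for each
$j\in T$, and leaves the other $X_j$ alone. Hence $\EE D_S=0$. Define the
\emph{profile} $m$ of $S$ by letting $m_a(T)$ be the number of times $T$ appears
in column $a$. We may thus restrict to profiles with $m_a(T)\le1$ whenever $|T|$
is odd. A valid array with such a profile has at most $8d$ rows that are not
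even.

\emph{The remaining terms.} Let $R(m)$ be the number of valid arrays with profile
$m$, and let $R_a(m)=n!/\prod_Tm_a(T)!$. We have $D_S\ne0$ exactly when each
$X_j$ has a single $1$ in every column. This says that moving each entry $S_{ia}$
to row $\pi_a(i)$ of its column produces a valid array. The moved array is
uniform among the $\prod_aR_a(m)$ arrays with profile $m$. Therefore
\begin{equation}\label{eq:profiles}
\EE(\det X)^4\le\sum_m\frac{R(m)^2}{\prod_aR_a(m)},
\end{equation}
summed over the restricted profiles, of which there are at most $(n+1)^{16d}$.

Fix $m$. Define unit vectors $y_a(T)=\sqrt{m_a(T)/n}$, and put
$\omega=\prod_{a,T}y_a(T)^{m_a(T)}$, with $0^0=1$. The number
$R_a(m)\prod_T(m_a(T)/n)^{m_a(T)}$ is the probability of the most likely outcome
of a multinomial distribution with at most $(n+1)^{16}$ outcomes. So it is at
least $(n+1)^{-16}$, and the summand in \eqref{eq:profiles} is at most
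$(n+1)^{16d}(R(m)\omega)^2$.

Every array of profile $m$ has $\prod_i\prod_ay_a(S_{ia})=\omega$. Sum this
product over all valid arrays with at most $8d$ rows that are not even. Each such
row has at most $d^4$ values, each of weight at most $1$, while each even row
contributes the factor $F(y_1,\dots,y_d)\le\theta$. Hence
\[
R(m)\,\omega\le\sum_{s\le8d}\binom ns d^{4s}\theta^{n-s}=O(n^{8d})\,\theta^n .
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:det}}

We use the Cauchy--Schwarz inequality to separate the edges of $B$ from its
vertices. For square matrices $Y,Z$ of the same size, the Cauchy--Binet formula
gives $\det(I+Y^*Z)=\langle\Lambda Y,\Lambda Z\rangle$, where $\Lambda Y$ is the
vector of all minors of $Y$, including the empty one. So
$|\det(I+Y^*Z)|^2=\langle\Phi Y,\Phi Z\rangle$, where
$\Phi Y=\Lambda Y\otimes\overline{\Lambda Y}$. If $Y$ and $Z$ are random and
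independent, the Cauchy--Schwarz inequality for the vectors $\EE\Phi Y$ and
$\EE\Phi Z$ reads
\begin{equation}\label{eq:CS}
\bigl(\EE|\det(I+Y^*Z)|^2\bigr)^2\le
\EE|\det(I+Y^*Y')|^2\cdot\EE|\det(I+Z^*Z')|^2 ,
\end{equation}
where a prime denotes an independent copy.

In $H_G=P(UU^T-I)$ only $P$ is random. Let $\tau$ permute each fibre
$\{a\}\times[n]$ of $\Edir_G$ uniformly, independently of the other fibres and of
$P$. Since $\tau^{-1}P\tau$ has the same law as $P$, the determinant
$\det(I-zH_G)$ has the same law as $\det(I-zPK)$, where
\[
K=WW^T-I,\qquad W=\tau U .
\]
Apply \eqref{eq:CS} with $Y=P$ and $Z=-zK$. As $|z|^2=1/q$, it remains to show
that
\[
\EE\det(I+PP')^2\le n^C\qquad\text{and}\qquad\EE\det(I+KK'/q)^2\le n^C .
\]

\emph{The edge factor.} Each cycle of the permutation $PP'$ contributes a factor
$0$ or $2$ to $\det(I+PP')$. View $P$ and $P'$ as perfect matchings, using the
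dummy points if necessary. Their union consists of some number, $c$, of
alternating cycles, each giving at most two cycles of $PP'$. So
$\det(I+PP')^2\le16^c$. Fix $P'$ and reveal the pairs of $P$ over one edge of $B$
in turn. When a point has $j$ available partners, exactly one of them closes an
alternating cycle, and $j$ runs through a fixed set of distinct values in $[n]$.
Hence
\[
\EE\,16^c\le\prod_{j=1}^n(1+15/j)^{|E_B|}\le n^C .
\]

\emph{The vertex factor.} Let $N=n|V_B|$, so that $W$ is a $dN\times N$ matrix
with $W^TW=dI$. Then $K^2=(d-2)K+qI$ and $|\det K|=q^N$. The first of these gives
\[
qI+KK'=K\,\bigl(WW^T+W'W'^{\,T}-dI\bigr).
\]
By Sylvester's identity for the $dN\times2N$ matrix $[\,W\ \ W'\,]$, the
determinant of the last factor has absolute value
\[
d^{(d-2)N}\left|\det\begin{pmatrix}0&W^TW'\\ W'^{\,T}W&0\end{pmatrix}\right|
=d^{(d-2)N}\det(W^TW')^2 .
\]
Thus $|\det(I+KK'/q)|=\theta^{-N}\det(W^TW')^2$. Now $W^TW'=U^T\tau^T\tau'U$ is
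block diagonal, with one block for each vertex of $B$. The blocks are
independent, and each is a sum of $d$ independent uniform permutation matrices.
By Lemma~\ref{le:fourth},
\[
\EE\det(I+KK'/q)^2\le\theta^{-2N}\bigl(n^C\theta^{2n}\bigr)^{|V_B|}=n^{C|V_B|}.
\]
This proves Theorem~\ref{th:det}.\qed

\subsection{Proof of Lemma~\ref{le:jensen}}

Consider the probability measure $d\mu=(1+\cos k\varphi)\,d\varphi/2\pi$ on
$[0,2\pi]$. The power series of the logarithm gives
\[
k\int\log|1-\nu e^{i\varphi}|^2\,d\mu=
\begin{cases}
-\operatorname{Re}\nu^k&\text{if }|\nu|\le1,\\
2k\log|\nu|-\nu^{-k}\ \ge\ -1&\text{if $\nu$ is real and }|\nu|>1 .
\end{cases}
\]
Sum this over the eigenvalues $\nu$ of $H_G/\sqrt q$. By concavity of the
logarithm, and since $d\mu\le2\,d\varphi/2\pi$, the left sides add up to at most
$k\log(2J(G))$. Rearranging,
\[
q^{-k/2}\Tr H_G^k\ge\sum_{\nu\text{ outlier of }G}(\nu^k-1)-k\log\bigl(2J(G)\bigr).
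\]
For the base graph we have trivially
\[
q^{-k/2}\Tr H_B^k\le\sum_{\nu\text{ outlier of }B}(\nu^k-1)+|\Edir_B| .
\]
By \eqref{eq:outliers}, the outliers of $G$ consist of those of $B$ and some new
ones, one of which has $|\nu|\ge\nu_0$. Every term $\nu^k-1$ is positive because
$k$ is even. Subtracting the two inequalities proves the lemma.\qed

\subsection{Short Closed Walks and the Proof of Theorem~\ref{th:walks}}

We begin with three facts about small graphs.

\begin{lemma}\label{le:subgraphs}
Let $1\le s\le n^{1/3}$ and $r\ge0$. The expected number of subgraphs of
$G\in\cC_n(B)$ with at most $s$ edges and order at least $r$ is at most
$(2s)^{Cs}n^{-r}$.
\end{lemma}

\begin{proof}
Such a subgraph has $e\le s$ edges and $v\le e-r$ vertices. There are at most
$(2s)^{Cs}$ choices for the abstract graph and its map to $B$, and at most $n^v$
ways to place its vertices in their fibres. By \eqref{eq:edges}, each placement
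is present with probability at most $2n^{-e}$.
\end{proof}

\begin{lemma}\label{le:order}
Let $S$ and $T$ be subgraphs of a graph. If $T$ is connected, pruned, of positive
order, and not contained in $S$, then $\ord(S\cup T)>\ord(S)$.
\end{lemma}

\begin{proof}
This is clear if $S$ and $T$ are disjoint. Otherwise, let $T$ add $v$ vertices
and $e$ edges to $S$. Each added vertex is the tail of at least two added
directed edges. As $T$ is connected, some added directed edge has its tail in
$S$. So $2e>2v$.
\end{proof}

\begin{lemma}\label{le:few}
Given $\gamma>1$ and $r$, there are $L$ and $C$ with the following property. If
$\Psi$ is pruned, has degrees at most $d$ and order at most $r$, and contains no
tangle with at most $L$ edges, then $\Tr H_\Psi^k\le C|E_\Psi|(\gamma\sqrt q)^k$
for all $k$.
\end{lemma}

\begin{proof}
Fix $\ell\ge1$ with $(q(\ell+1))^{6r}\le\gamma^\ell$, and let $L=q^{\ell+1}$. The
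walks of at most $\ell$ steps from a directed edge $e$ span a connected subgraph
$S$ with at most $L$ edges, which is not a tangle. So for $j\le\ell$ the number
of closed walks of $j$ steps from $e$ is
$(H_S^j)_{ee}\le\rho(H_S)^j\le q^{j/2}$.

Call a directed edge \emph{branching} if its head has degree at least three. By
\eqref{eq:order} there are at most $3\sum_v(\deg v-2)\le6r$ of these. We claim
that, for $j\le\ell$, at most $(q(\ell+1))^iq^{j/2}$ walks of $j$ steps from a
given edge contain $i$ or fewer distinct branching edges. A walk is forced until
it reaches its first branching edge, $e$. This settles the case $i=0$, and the
case where no such $e$ is reached. Otherwise the walk continues with a closed
walk up to its last visit to $e$. There are at most $\ell+1$ choices for the
length $j'$ of this part, and at most $q^{j'/2}$ choices for the part itself. The
walk then stops, or takes one of at most $q$ steps and avoids $e$ from then on.
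The claim follows by induction on $i$.

Taking $i=6r$, at most $(\gamma\sqrt q)^\ell$ walks of $\ell$ steps start at any
edge. Cutting into blocks of $\ell$ steps, at most $q^\ell(\gamma\sqrt q)^k$
walks of $k$ steps do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:walks}]
Let $\Gamma\subseteq G$ be the union of the graphs of all closed walks of $k$
steps. Let $N_j$ be the number of components of $\Gamma$ that are cycles of
length $j$, and let $\Psi$ be the union of the other components. Then
\begin{equation}\label{eq:split}
\Tr H_G^k=\Tr H_\Psi^k+\sum_{j\mid k}2jN_j .
\end{equation}
Put $M=q^{k/2}$, an integer. Our choice of $k$ makes $M$ and $k^k$ of size
$n^{o(1)}$, while $M$ and $\gamma^k$ exceed every power of $\log n$.

\emph{The graph $\Psi$.} By Lemma~\ref{le:subgraphs}, with probability
$1-n^{-r-1+o(1)}$ no subgraph of $G$ with at most $2(r+1)k$ edges has order
greater than $r$. Assume this. The graph of a closed $k$-step walk in $\Psi$
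either has positive order, or is a cycle that meets another such graph not
contained in it. So $\Psi$ is a union of connected pruned pieces, each of
positive order and with at most $2k$ edges. Add these pieces one at a time,
skipping any that is already covered. By Lemma~\ref{le:order} the order rises at
each addition, so there are at most $r$ additions. Thus $\Psi$ has at most $2rk$
edges, and hence order at most $r$. By Lemma~\ref{le:few}, either $G$ contains a
tangle with at most $L$ edges, or $\Tr H_\Psi^k=O(k\gamma^kM)$.

\emph{The cycles.} We use a factorial moment, as in Janson~\cite{Janson}. Fix
$j\mid k$, and let $b_j=\Tr H_B^j\le|\Edir_B|q^j$. Let $Z$ count the ordered
$M$-tuples of closed $j$-step walks in $G$ that trace out vertex-disjoint cycles
of length $j$. Each such walk projects to a closed walk in $B$, and is determined
by this projection and $j$ elements of $[n]$. By \eqref{eq:edges},
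\[
\EE Z\le b_j^M\,n^{jM}(n-2jM)^{-jM}\le2b_j^M .
\]
If $2jN_j\ge b_j+M\log^2n+2kM$, then
$Z\ge\prod_{i=0}^{M-1}2j(N_j-i)\ge(b_j+M\log^2n)^M$. Since $b_j\le|\Edir_B|M^2$,
Markov's inequality bounds the probability of this by
\[
2\Bigl(1+\frac{\log^2n}{|\Edir_B|\,M}\Bigr)^{-M}
\le2\exp\Bigl(-\frac{\log^2n}{2|\Edir_B|}\Bigr).
\]
A proper divisor $j$ of $k$ has $b_j=O(M)$. So with probability $1-O(n^{-r})$,
\[
\sum_{j\mid k}2jN_j\le\Tr H_B^k+O(kM\log^2n).
\]
Substitute both estimates into \eqref{eq:split} and divide by $M$.
\end{proof}

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:sharp}(1)}

Given $\epsilon>0$, define $\nu_0>1$ by
$\sqrt q\,(\nu_0+1/\nu_0)=2\sqrt q+\epsilon$. Fix $\gamma\in(1,\nu_0)$ and
$r\ge1$, and take $k$ and $L$ from Theorem~\ref{th:walks}. By
Theorem~\ref{th:det} and Markov's inequality, $J(G)\le n^{C+r}$ with probability
at least $1-n^{-r}$.

Suppose that this bound and the conclusion of Theorem~\ref{th:walks} hold, that
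$G$ has no tangle with at most $L$ edges, and that
$\rhonew(A_G)\ge2\sqrt q+\epsilon$. Then Lemma~\ref{le:jensen} gives
\[
\nu_0^k=O(k\gamma^k+k\log n),
\]
which is false for large $n$. We conclude that
\begin{equation}\label{eq:tanglefree}
\Prob\bigl[\rhonew(A_G)\ge2\sqrt q+\epsilon\text{ and $G$ has no tangle with at
most $L$ edges}\bigr]=O(n^{-r}).
\end{equation}
Every tangle in $G$ has order at least $\eta=\etafund(B)\ge1$. By
Lemma~\ref{le:subgraphs}, one with at most $L$ edges is present with probability
$O(n^{-\eta})$. Taking $r=\eta$ proves Theorem~\ref{th:sharp}(1). Applied to each
parity of $n$, this gives Theorem~\ref{th:main}; the finitely many small $n$ are
absorbed in the constant.\qed

\section{Refinements and Further Directions}\label{se:further}

In this section we finish the proof of Theorem~\ref{th:sharp}. Among the tangles
of order $\eta=\etafund(B)$ that occur in the model, let $\psi$ be one with the
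fewest edges, equipped with its map to $B$. It is pruned, since deleting a leaf
changes neither the order nor the closed walks.

\subsection{The Lower Bound}

Let $Q$ be the number of copies of $\psi$ in $G$ that respect the map to $B$.
There are at least a constant times $n^{|V_\psi|}$ possible copies, so
$\EE Q\ge c'n^{-\eta}$ for some $c'>0$, by \eqref{eq:edges}. The union of two
distinct copies has order greater than $\eta$ by Lemma~\ref{le:order}, and arises
from boundedly many pairs. Hence $\EE\binom Q2=O(n^{-\eta-1})$ by
Lemma~\ref{le:subgraphs}, and
\[
\Prob[Q\ge1]\ge\EE Q-\EE\tbinom Q2\ge cn^{-\eta}.
\]

Fix $\beta$ with $\sqrt q<\beta<\rho(H_\psi)$, and let
$\epsilon_0=\beta+q/\beta-2\sqrt q>0$. It remains to show that, for large $n$, a
copy of $\psi$ forces $\rhonew(A_G)\ge\beta+q/\beta$. Suppose not. By the usual
three-term recurrence, the non-backtracking walks with $\ell$ edges between
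vertices of a $d$-regular graph are counted by the entries of $p_\ell(A)$, where
\[
\sum_{\ell\ge0}p_\ell(x)z^\ell=\frac{1-z^2}{1-xz+qz^2}.
\]
If $|x|\le\beta+q/\beta$, the reciprocal roots of the denominator have modulus at
most $\beta$, so $|p_\ell(x)|\le2(\ell+1)\beta^\ell$. Split the indicator of a
vertex $(v,i)$ into its fibre average and its new part. This gives
\[
p_\ell(A_G)_{(v,i),(v,i)}\le p_\ell(A_B)_{vv}/n+2(\ell+1)\beta^\ell .
\]
Since $p_\ell(A_B)_{vv}\le d^\ell$, we get
$\Tr H_\psi^\ell\le|V_\psi|\,(1+2(\ell+1)\beta^\ell)$ whenever $n\ge d^\ell$.
This fails for some fixed $\ell$, because
$\limsup_\ell(\Tr H_\psi^\ell)^{1/\ell}=\rho(H_\psi)>\beta$. This proves
Theorem~\ref{th:sharp}(2).\qed

\subsection{An Algorithm for the Fundamental Order}

Partial permutations and partial matchings extend to full ones. So a graph occurs
in the model exactly when it has a map to $B$ that is injective on the directed
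edges leaving each vertex, and that puts no half-loop ($n$ even) or at most one
half-loop ($n$ odd) over each half-loop of $B$. This condition can be checked in
finite time. So can the inequality $\rho(H)>\sqrt q$ between algebraic numbers.

We claim that $\psi$ has at most $3\eta|\Edir_B|$ edges. Suppress the vertices of
degree two that carry no half-loop. The result has order $\eta$ and at least
three edge-ends at each vertex, counting a half-loop twice. It therefore has at
most $3\eta$ edges, each representing a path or a half-loop of $\psi$. Suppose
that two directed edges along one such path lie over the same $a\in\Edir_B$.
Replace them, and the segment between them, by a single edge over $a$. The new
graph occurs in the model and has order $\eta$. Its closed walks are those of
$\psi$, shortened, so it is again a tangle. This contradicts the choice of $\psi$
and proves the claim.

Now, for $j=1,2,\dots$, search the connected graphs of order $j$ with at most
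$3j|\Edir_B|$ edges for a tangle that occurs. The first success is at $j=\eta$.
This proves Theorem~\ref{th:sharp}(3).\qed

\subsection{Other Models and Irregular Base Graphs}

Since $r$ is arbitrary, \eqref{eq:tanglefree} survives conditioning on any event
of probability at least $n^{-C}$. One example is the model of \cite{F08,FK} in
which the permutations over whole-loops are required to be $n$-cycles. The upper
bound in \eqref{eq:edges} still holds there, and hence so does
Theorem~\ref{th:main}.

We have used the regularity of $B$ in two essential places: to know that outliers
are real, and to evaluate the vertex factor in Theorem~\ref{th:det}. We do not
know whether a similar determinant bound gives the theorem of Bordenave and
Collins~\cite{BC} for irregular base graphs.

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, \emph{Eigenvalues and expanders}, Combinatorica
\textbf{6} (1986), 83--96.

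\bibitem{Banach} S. Banach, \emph{\"Uber homogene Polynome in $(L^2)$}, Studia
Math. \textbf{7} (1938), 36--44.

\bibitem{Bass} H. Bass, \emph{The Ihara--Selberg zeta function of a tree
lattice}, Internat. J. Math. \textbf{3} (1992), 717--797.

\bibitem{Bor} C. Bordenave, \emph{A new proof of Friedman's second eigenvalue
theorem and its extension to random lifts}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{53} (2020), 1393--1439.

\bibitem{BCG} C. Bordenave, D. Chafa\"{\i}, and D. Garc\'{\i}a-Zelada,
\emph{Convergence of the spectral radius of a random matrix through its
characteristic polynomial}, Probab. Theory Related Fields \textbf{182} (2022),
1163--1181.

\bibitem{BC} C. Bordenave and B. Collins, \emph{Eigenvalues of random lifts and
polynomials of random permutation matrices}, Ann. of Math. \textbf{190} (2019),
811--875.

\bibitem{BS} A. Broder and E. Shamir, \emph{On the second eigenvalue of random
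regular graphs}, Proc. 28th FOCS (1987), 286--294.

\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp, and R. van Handel,
\emph{A new approach to strong convergence}, Ann. of Math. \textbf{203} (2026);
arXiv:2405.16026.

\bibitem{CLZ} S. Coste, G. Lambert, and Y. Zhu, \emph{The characteristic
polynomial of sums of random permutations and regular digraphs},
arXiv:2204.00524.

\bibitem{F03} J. Friedman, \emph{Relative expanders or weakly relatively
Ramanujan graphs}, Duke Math. J. \textbf{118} (2003), 19--35.

\bibitem{F08} J. Friedman, \emph{A proof of Alon's second eigenvalue conjecture
and related problems}, Mem. Amer. Math. Soc. \textbf{195} (2008), no.~910.

\bibitem{FK} J. Friedman and D.-E. Kohler, \emph{The relativized second
eigenvalue conjecture of Alon}, arXiv:1403.3462.

\bibitem{FK1} J. Friedman and D. Kohler, \emph{On the relativized Alon second
eigenvalue conjecture I: Main theorems, examples, and outline of proof},
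arXiv:1911.05688.

\bibitem{FK6} J. Friedman and D. Kohler, \emph{On the relativized Alon second
eigenvalue conjecture VI: Sharp bounds for Ramanujan base graphs},
arXiv:1911.05775.

\bibitem{HPS} C. Hall, D. Puder, and W. F. Sawin, \emph{Ramanujan coverings of
graphs}, Adv. Math. \textbf{323} (2018), 367--410.

\bibitem{HY} J. Huang and H.-T. Yau, \emph{Spectrum of random $d$-regular graphs
up to the edge}, Comm. Pure Appl. Math. \textbf{77} (2024), 1635--1723.

\bibitem{Janson} S. Janson, \emph{Poisson approximation for large deviations},
Random Structures Algorithms \textbf{1} (1990), 221--229.

\bibitem{MSS} A. W. Marcus, D. A. Spielman, and N. Srivastava, \emph{Interlacing
families IV: Bipartite Ramanujan graphs of all sizes}, arXiv:1505.08010.

\bibitem{NRR} H. Nyquist, S. O. Rice, and J. Riordan, \emph{The distribution of
random determinants}, Quart. Appl. Math. \textbf{12} (1954), 97--104.

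\bibitem{Puder} D. Puder, \emph{Expansion of random graphs: new proofs, new
results}, Invent. Math. \textbf{201} (2015), 845--908.

\bibitem{SV} A. Schrijver and W. G. Valiant, \emph{On lower bounds for
permanents}, Indag. Math. \textbf{42} (1980), 425--427.

\end{thebibliography}

\end{document}
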